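# Finite Size Expansion of the Structure Factors in the Antiferromagnetic XXZ Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the longitudinal and transverse structure factors in the ground state of the critical spin-½ XXZ ring obey the law $S_j(p,\gamma,N)=S_j(p,\gamma)+c_j(p,\gamma)N^{-2}+\dots$ at all momenta $0<p<\pi$. These terms begin a complete asymptotic expansion whose coefficients are analytic in $p$. The proof covers $0<\gamma\le\pi/2$, except for a set of Liouville values of $\gamma/\pi$. The limit and the coefficient $c_j$ are given by geometrically convergent sums over short distance correlators. For the XX model we express $c_1$ in closed form through $S_1$.

## I. INTRODUCTION

Karbach, Mütter and Schmidt [1] diagonalized the Hamiltonian

$$H=2\sum_{x=1}^N\big[S_1(x)S_1(x+1)+S_2(x)S_2(x+1)+\cos\gamma\,S_3(x)S_3(x+1)\big]\tag{1.1}$$

on rings with an even number $N\le28$ of sites. They computed the ground state structure factors

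$$S_j(p,\gamma,N)=\sum_{x=0}^{N-1}F_j(x,N)e^{ipx},\qquad F_j(x,N)=4\langle S_j(0)S_j(x)\rangle_N,\quad j=1,3,\tag{1.2}$$

at the momenta $p=2\pi k/N$. Away from $p=\pi$ their data could be fitted by

$$S_j(p,\gamma,N)\approx S_j(p,\gamma)+c_j(p,\gamma)N^{-2}.\tag{1.3}$$

Their estimate of the thermodynamic limit rests on this ansatz. So does the discrepancy they found with the conjecture of Müller *et al.* [2].

Much has been learned since. Correlators at fixed distance are known as multiple integrals, on the infinite chain [3] and on finite rings [4]. These integrals factorize because of a hidden fermionic structure [5,6]. Sato *et al.* [7] used the factorization to derive $N^{-2}$ corrections at any *fixed* distance in the isotropic chain. The low energy effective Hamiltonian [8] leads one to expect such corrections in general, and the two-spinon part of the longitudinal structure factor is known exactly [9]. There are also rigorous results on Bethe roots, on the scaling limit and on the infinite volume state [10].

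To our knowledge none of this work yields (1.3) for an interacting chain. The sum (1.2) involves all distances. At $x\sim N$ the finite size effect of a single term is expected to be much larger than $N^{-2}$, so (1.3) requires extensive cancellations. We consider three questions:

1. Which distances contribute to the structure factor at fixed momentum?
2. Does (1.3) hold, and what is the next correction?
3. How are $S_j(p,\gamma)$ and $c_j(p,\gamma)$ obtained from short distance correlators?

We assume $0<\gamma\le\pi/2$ and that, for some constant $C$,

$$|\sin m\gamma|\ge e^{-Cm}\quad\text{for all integers }m\ge1\text{ with }\sin m\gamma\ne0.\tag{1.4}$$

This holds for all rational $\gamma/\pi$ and for all irrational values that are not Liouville numbers. Our result is that for $j=1,3$, every $D>2$ and every $\varepsilon>0$,

$$S_j(p,\gamma,N)=S_j(p,\gamma)+\frac{c_j(p,\gamma)}{N^2}+\sum_{2+\delta\le a<D}\ \sum_{b\ge0}c_j^{ab}(p,\gamma)\frac{\ln^bN}{N^a}+O(N^{-D+\varepsilon}),\tag{1.5}$$

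where

$$\delta=\min\Big(2,\frac{4\gamma}{\pi-\gamma}\Big).\tag{1.6}$$

The sum is finite and all coefficients are real analytic in $0<p<\pi$. The remainder is uniform over the ring momenta in any closed subinterval of $(0,\pi)$. The main external input is the factorization theorem of Jimbo, Miwa and Smirnov [6], in the form given to it by Boos and Göhmann [11].

In Sec. II we show that only distances of order $\ln N$ matter. In Sec. III we expand the expectation values of all operators of that length. Section IV combines the two results into a proof of (1.5), and Sec. V treats the XX model. The Appendices contain the estimates on the Bethe equations. Constants $C,c>0$ may change from line to line. They never depend on $N$ or on the length of an operator.

## II. THE STRUCTURE FACTORS IN TERMS OF SHORT DISTANCE CORRELATORS

We start from reflection positivity [12]. Cut the ring at two opposite bonds and rotate the spins of one half by $\pi$ about the 2-axis. Then

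$$H=H'\otimes1+1\otimes H'-\sum_iB_i\otimes B_i$$

with real matrices. The $B_i$ are multiples of $S_1$, $iS_2$ and $S_3$ at the end sites. For real $A$, the Trotter formula expresses ${\rm Tr}\,(A\otimes A)e^{-\beta H}$ as a limit of sums of squares. Take $A=\sum_au_aS_j(a)$ and let $\beta\to\infty$. The ground state is unique [13], so

$$\sum_{a,b=1}^{N/2}u_au_bF_j(a+b-1,N)\le0\qquad\text{for real }u_a.\tag{2.1}$$

Thus the linear functional $t^{x-1}\mapsto-F_j(x,N)$ is nonnegative on nonnegative polynomials of degree at most $N-2$. It is therefore given by a positive measure on $\mathbb R\cup\{\infty\}$. We symmetrize with $F_j(x,N)=F_j(N-x,N)$ and map $|t|>1$ to $1/t$. Since $N$ is even, we obtain a positive measure $\mu$ on $[-1,1]$ with

$$F_j(x,N)=-\int\big(t^{x-1}+t^{N-1-x}\big)\,d\mu(t),\qquad1\le x\le N-1.\tag{2.2}$$

Its mass is at most $|F_j(1,N)|\le1$. Representations of this kind are familiar for classical spins [14]. For quantum spins, reflection positivity has been used to prove monotonicity in distance and in momentum [15].

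Summing the geometric series in (1.2) with $e^{ipN}=1$ gives, for $0<p<\pi$,

$$S_j(p,\gamma,N)=1+2\,{\rm Re}\,\Phi_j(e^{ip},N),\qquad\Phi_j(z,N)=-\int\Big[\frac1{z-t}+\frac{t^{N-2}}{z-1/t}\Big]d\mu(t).\tag{2.3}$$

Let $T_n$ be the Chebyshev polynomial, and define weights $v_{n,x}$ by

$$\frac{1-T_n(t)/T_n(z)}{z-t}=\sum_{x=1}^nv_{n,x}(z)\,t^{x-1}.\tag{2.4}$$

For ${\rm Im}\,z>0$ and $N\ge n^2+2$ we then have

$$\Big|\Phi_j(z,N)-\sum_{x=1}^nv_{n,x}(z)F_j(x,N)\Big|\le\frac{2}{|T_n(z)|\,{\rm Im}\,z}.\tag{2.5}$$

Indeed, by (2.2) the difference is obtained from (2.3) by multiplying the two terms of the integrand by $T_n(t)/T_n(z)$ and $T_n(1/t)/T_n(z)$. Both denominators have modulus at least ${\rm Im}\,z$. Moreover $|T_n(t)|\le1$ and $|T_n(1/t)|\le|t|^{-n^2}$. The last inequality is $\cosh ns\le(\cosh s)^{n^2}$.

Now $|T_n(z)|\ge(\rho^n-\rho^{-n})/2$, where $\rho=|z+\sqrt{z^2-1}|>1$. On the unit circle,

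$$\rho(e^{ip})=\sqrt{1+\sin p}+\sqrt{\sin p}.\tag{2.6}$$

This answers the first question. The first $n$ correlators determine the structure factor up to $O(\rho^{-n})$, uniformly in $N$. An accuracy $N^{-D}$ requires distances up to a large multiple of $\ln N$.

## III. FINITE SIZE ANALYSIS OF LOCAL OPERATORS

In this section $\gamma<\pi/2$. The operator $X$ acts on the sites $1,\dots,n$ and commutes with the total $S_3$. We shall prove the following statement.

*For all $A,D>0$ there is a finite dimensional space $V$, spanned by $1$, $N^{-2}$ and monomials $N^{-a}\ln^bN$ with $a\ge2+\delta$, such that every $X$ has a function $P_X\in V$ with*

$$|\langle X\rangle_N-P_X(N)|\le C\|X\|N^{-D}\qquad\text{for all even }N\ge\max(N_0,e^{n/A}).\tag{3.1}$$

*Neither $V$ nor $C$ nor $N_0$ depends on $n$ or $X$.*

### The exponential form

Put $q=e^{i\gamma}$. Let $|\kappa\rangle$ and $\langle\kappa|$ be the right and left ground states of the ring with twist $q^{2\kappa}$ on the bond $(N,1)$, continued from $\kappa=0$. The finite length functional of Ref. [11] is

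$$\langle X\rangle_{N,\alpha}=\frac{\langle\kappa+\alpha|X|\kappa\rangle}{\langle\kappa+\alpha|\kappa\rangle}.\tag{3.2}$$

We choose $\kappa=-\alpha/2$. This has two consequences.

1. By spin reversal, the two states have the same transfer matrix eigenvalue.
2. Transposition reverses the twist, so $\langle\kappa+\alpha|$ is the transpose of $|\kappa\rangle$. For imaginary $\alpha$ the Perron–Frobenius theorem makes this vector real and analytic in $\alpha$. Hence $|\langle X\rangle_{N,\alpha}|\le\|X\|$ for imaginary $\alpha$.

When the eigenvalues coincide, the theorem of Ref. [6] takes the exponential form

$$\langle X\rangle_{N,\alpha}={\rm tr}^\alpha\big(e^{\Omega[\omega_0-\omega_N]}X\big),\qquad\Omega[f]=\operatorname*{res}_{\zeta_1^2=1}\operatorname*{res}_{\zeta_2^2=1}f(\zeta_1,\zeta_2)\,{\bf b}(\zeta_1){\bf c}(\zeta_2)\frac{d\zeta_1^2}{\zeta_1^2}\frac{d\zeta_2^2}{\zeta_2^2}.\tag{3.3}$$

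Here ${\rm tr}^\alpha$ is the normalized trace with weight $q^{-\alpha S_3}$ on each site. The function $\omega_0$ is elementary, independent of $N$ and regular at $\alpha=0$. The function $\omega_N$ is given in Appendix B. The sign convention for $\Omega$ plays no role below.

To recall why (3.3) holds: on the fermionic basis both sides equal the same determinants of $\omega_N$ [5,6], and this basis is complete [16]. See also Appendix A of Ref. [17]. These results are stated for generic $q$ and $\alpha$. At fixed $N$ and $n$ they extend by continuity to all points where both sides are regular.

We need two facts about the operators ${\bf b}$ and ${\bf c}$, both from Ref. [5].

(a) They all anticommute, do not enlarge the support of $X$, and have poles of order at most $n$ at $\zeta^2=1$. A product of more than $2n$ of their polar coefficients annihilates $X$.

(b) They are obtained by Cauchy integrals around $\zeta^2=1$, and by spin reversal, from ${\bf k}(q^{\pm1}\zeta)$, defined in Eq. (2.23) of that paper. This is an auxiliary trace of $X$ multiplied by $4n$ L-matrices. Their entries are sums of at most two monomials in $q$-oscillators. The trace is fixed by ${\rm Tr}\,q^{(2\alpha+m){\sf D}}=(1-q^{2\alpha+m})^{-1}$, where ${\sf D}$ is the number operator.

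Multiply out the product in (b) and use the oscillator relations. Since $|q|=1$, this gives at most $C^n$ terms, each with a coefficient bounded by $C^n$ and with $|m|\le Cn$. For $\zeta$ on a fixed small circle around 1 it follows that

$$\|{\bf b}(\zeta)\|,\ \|{\bf c}(\zeta)\|\le C^n\max_{|m|\le Cn}|1-q^{2\alpha+m}|^{-1}.\tag{3.4}$$

The poles in $\alpha$ are simple and lie on the real axis. By (1.4) we can choose $r_n=e^{-C_1n}$ so that the disk $|\alpha|\le2r_n$ contains no pole other than $\alpha=0$. On the circles $|\alpha|=r_n$ and $|\alpha|=r_n/n$ the right side of (3.4) is then at most $C^n$.

### The dependence on the ring size

By (a), only Taylor coefficients of $\omega_N$ of total degree at most $2n-2$ enter (3.3). Let $N>2n$. In Appendix B we show that these coefficients continue analytically to a disk $|\alpha|\le\alpha_0$ independent of $N$. There they coincide with the Taylor coefficients of

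$$\omega_\infty(\zeta_1,\zeta_2)+\sum_{l,m\ {\rm odd}}w_{lm}(N,\alpha)\,\zeta_1^{\pi l/\gamma}\zeta_2^{\pi m/\gamma}+E(\zeta_1,\zeta_2).\tag{3.5}$$

The indices take both signs. The function $\omega_\infty$ is analytic and independent of $N$. On a fixed neighborhood of $\zeta_1=\zeta_2=1$ we have $|E|\le C\exp(-c\,e^{\sqrt{\ln N}})$. The coefficients have the following properties.

(W1) $|w_{lm}|\le N^{-(|l|+|m|)/2}$ for $N\ge N_0$.

(W2) Each Taylor coefficient of $w_{lm}$ at $\alpha=0$ has a complete asymptotic expansion in monomials $N^{-a}\ln^bN$ with $a\ge|l|+|m|$. There are finitely many terms up to any order.

(W3) For $w_{1,1}$ and $w_{-1,-1}$ these expansions consist of a multiple of $N^{-2}$ and terms with $a\ge2+\delta$. For $w_{1,-1}$ and $w_{-1,1}$ all terms have $a\ge2+\delta$.

Define $\langle Y\rangle_{\infty,\alpha}$ by (3.3) with $\omega_\infty$ in place of $\omega_N$. We claim that it is analytic for $|\alpha|\le r_n$ and that

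$$|\langle Y\rangle_{\infty,\alpha}|\le C^n\|Y\|\qquad\text{for }|\alpha|\le r_n/n\tag{3.6}$$

for every spin zero operator $Y$ on $n$ sites.

The only possible singularity is a pole at $\alpha=0$. On the imaginary diameter, (3.3) holds by analytic continuation, and $N\to\infty$ gives the bound $\|Y\|$. So there is no pole. On the circle $|\alpha|=r_n$, fact (a) and (3.4) give the bound $e^{Cn^2}\|Y\|$. Seen from a point with $|\alpha|\le r_n/n$, the arc of the half disk containing it has harmonic measure at most $C/n$. The two constants theorem now gives (3.6).

### The exclusion principle

The operators $\Omega[f]$ commute. Hence $\langle X\rangle_N$ is the mean value of $\langle e^{\Omega[\omega_\infty-\omega_N]}X\rangle_{\infty,\alpha}$ over the circle $|\alpha|=r_n/n$.

Let $n\le A\ln N$. The term $E$ in (3.5) contributes at most $e^{Cn^2}\sup|E|\,\|X\|$, which is smaller than any power of $1/N$. For the other terms we introduce the modes

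$${\bf b}_l=\operatorname*{res}_{\zeta^2=1}\zeta^{\pi l/\gamma}\,{\bf b}(\zeta)\frac{d\zeta^2}{\zeta^2},$$

and ${\bf c}_m$ likewise. These are lattice versions of the modes used for the scaling limit in Ref. [18]. By (3.4), $\|{\bf b}_l\|,\|{\bf c}_l\|\le e^{|l|}C^n$. Since the modes anticommute,

$$\langle X\rangle_N=\sum_{k\ge0}\ \sum_{L,M}\pm\oint\frac{d\alpha}{2\pi i\alpha}\,\det(w_{lm})_{l\in L,\,m\in M}\;\langle{\bf b}_L{\bf c}_MX\rangle_{\infty,\alpha}+O(N^{-\infty})\|X\|.\tag{3.7}$$

Here $L$ and $M$ are sets of $k$ *distinct* odd integers, and ${\bf b}_L$, ${\bf c}_M$ are the ordered products. Distinctness implies

$$\ell:=\sum_{l\in L}|l|+\sum_{m\in M}|m|\ge k^2.\tag{3.8}$$

At most $C^\ell$ pairs $(L,M)$ have a given level $\ell$. By (W1) and (3.6), each of them contributes at most $k!\,e^\ell N^{-\ell/2}C^{(2k+1)n}\|X\|$. The terms of level $\ell\ge1$ are therefore bounded together by

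$$C^\ell\,N^{-\ell/2+CA\sqrt\ell}\,\|X\|.\tag{3.9}$$

The loss from the length of $X$ grows only like $\sqrt\ell$ in the exponent. Consequently, all levels above some $\ell_0(A,D)$ sum to $O(N^{-D})\|X\|$.

Finitely many pairs remain. For each of them $\langle{\bf b}_L{\bf c}_MX\rangle_{\infty,\alpha}$ has a pole of order at most $2k$ at $\alpha=0$. The integral in (3.7) is thus a combination of the first $2k+1$ Taylor coefficients of the determinant. The multipliers are independent of $N$. By Cauchy's estimate they are bounded by $C^{(2k+1)n}\|X\|\le N^{A'}\|X\|$, with $A'$ depending only on $A$ and $\ell_0$.

We expand the Taylor coefficients by (W2) with a remainder $O(N^{-D-A'})$. By (W2) and (W3), only $1$, $N^{-2}$ and monomials with $a\ge2+\delta$ occur. This proves (3.1).

## IV. FINITE SIZE EXPANSION OF THE STRUCTURE FACTORS FOR NONCRITICAL MOMENTA

So far the coefficients of $P_X$ could grow exponentially with $n$. They are in fact much smaller, because (3.1) holds for many ring sizes at once and expectation values are bounded.

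Enlarge $V$ so that with each monomial it contains those with smaller $b$. For $P\in V$ and $M>0$ write

$$P(N)=\sum_{a,b}\tilde P_{ab}\,(N/M)^{-a}\ln^b(N/M).$$

The sequences $i\mapsto2^{-ai}i^b$ form a fundamental system of a linear recurrence of order $\dim V$. Hence

$$|\tilde P_{ab}|\le C\max_{0\le i<\dim V}|P(2^iM)|,\tag{4.1}$$

with $C$ independent of $M$. Below, $b_0$ denotes the largest power of the logarithm in $V$.

Let $z$ range over a compact subset of the upper half plane. Let $\rho>1$ be a lower bound for $\rho(z)$ there, and choose $B\ge1$ with $\sum_x|v_{n,x}(z)|\le B^n$. Define

$$X_n=4\sum_{x=1}^nv_{n,x}(z)\,S_j(1)S_j(1+x),\qquad Y_n=X_{n+1}-X_n.$$

For $j=1$ we replace $S_1S_1$ by $(S_1S_1+S_2S_2)/2$, which has the same expectation value and conserves $S_3$. The operator $Y_n$ acts on $n+2$ sites and has norm at most $CB^n$. On the other hand, (2.5) gives

$$|\langle Y_n\rangle_N|\le C\rho^{-n}\qquad\text{for all }N\ge(n+1)^2+2.\tag{4.2}$$

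Given $D$, choose $A$ so large that $e^{(D+1)/A}\le\sqrt\rho$. Let $M_n$ be the least even integer above $e^{(n+2)/A}$. For $n$ beyond a fixed $n_0$ it exceeds both $N_0$ and $(n+1)^2+2$. Apply (3.1) with $D+A\ln(B\rho)$ in place of $D$. This yields $P_n\in V$ with

$$|\langle Y_n\rangle_N-P_n(N)|\le C\rho^{-n}N^{-D}\qquad\text{for }N\ge M_n.\tag{4.3}$$

Now (4.2), (4.3) and (4.1) with $M=M_n$ give $|\tilde P_{n,ab}|\le C\rho^{-n}$. Since $M_n^{D+1}\le C\rho^{n/2}$, we conclude:

1. The coefficient of $N^{-a}\ln^bN$ in $P_n$ is at most $C\rho^{-n/2}$ for $a<D$.
2. For $N\ge M_n$, the terms with $a\ge D$ add up to at most $C\rho^{-n/2}N^{-D}\ln^{b_0}N$.

For large $N$ let $n_1$ be the first index with $M_{n_1}>N$. Then $\rho^{-n_1/2}\le CN^{-D-1}$ and $N\ge M_{n_1-1}\ge n_1^2+2$. By (2.5),

$$\Phi_j(z,N)=\langle X_{n_0}\rangle_N+\sum_{n=n_0}^{n_1-1}\langle Y_n\rangle_N+O(N^{-D-1}).$$

Insert (3.1) for the first term and (4.3) for the others. By item 1 the sums of the coefficients can be extended to $n=\infty$ with an error $O(N^{-D})$. We obtain

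$$\Phi_j(z,N)=\sum_{a<D}\sum_bg_{ab}(z)\,N^{-a}\ln^bN+O(N^{-D}\ln^{b_0}N).\tag{4.4}$$

Each $g_{ab}$ is a locally uniform limit of finite combinations of the $v_{n,x}(z)$, so it is analytic for ${\rm Im}\,z>0$. Together with (2.3), this proves (1.5).

The proof also answers the third question. Put

$$f_j(x)=\lim_{N\to\infty}N^2\big[F_j(x,N)-F_j(x,\infty)\big].$$

Then, with geometric convergence,

$$S_j(p,\gamma)=1+2\,{\rm Re}\lim_{n\to\infty}\sum_{x=1}^nv_{n,x}(e^{ip})F_j(x,\infty),\qquad c_j(p,\gamma)=2\,{\rm Re}\lim_{n\to\infty}\sum_{x=1}^nv_{n,x}(e^{ip})f_j(x).\tag{4.5}$$

A simpler form follows by applying (4.1) directly to the bounded quantity $F_j(x,N)$. This gives $|f_j(x)|\le C_Ae^{3x/A}$ for every $A$, so $\sum_xf_j(x)z^{-x}$ converges for $|z|>1$. For large $|z|$, Cauchy's formula for (2.4) on $|t|=2$ shows that $\sup_x2^x|v_{n,x}(z)-z^{-x}|\to0$. The series therefore equals $g_{20}(z)$ for large $|z|$, and by analyticity for all $|z|>1$ in the upper half plane. Thus $c_j$ is an Abel sum:

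$$c_j(p,\gamma)=\lim_{r\uparrow1}\,2\sum_{x\ge1}f_j(x)\,r^x\cos px.\tag{4.6}$$

The same holds for $S_j(p,\gamma)-1$, with $F_j(x,\infty)$ in place of $f_j(x)$.

## V. THE FINITE SIZE COEFFICIENT IN THE XX MODEL

At $\gamma=\pi/2$ the longitudinal structure factor equals $2p/\pi$ on every ring [1]. The transverse correlator is a product of two Cauchy determinants [19]:

$$F_1(x,N)=(-1)^xR_{\lfloor x/2\rfloor}R_{\lceil x/2\rceil},$$

$$R_m=\Big(\frac2{N\sin\frac\pi N}\Big)^m\prod_{k=1}^{m-1}\left[\frac{\sin^2\frac{2k\pi}N}{\sin\frac{(2k+1)\pi}N\sin\frac{(2k-1)\pi}N}\right]^{m-k}.\tag{5.1}$$

This expression is analytic in $N^{-2}$ and bounded for complex $|N|\ge Cx^2$. Cauchy's estimate gives (3.1) for these correlators, with polynomials in $N^{-2}$. Section IV then applies unchanged, and (1.5) contains only even powers of $1/N$.

The $N^{-2}$ term of $\ln R_m$ is $\pi^2m^2/(6N^2)$. Hence

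$$f_1(x)=\frac{\pi^2}{12}\Big[x^2+\frac{1-(-1)^x}2\Big]F_1(x,\infty),$$

and (4.6) yields

$$c_1(p,\tfrac\pi2)=\frac{\pi^2}{12}\Big\{-\partial_p^2S_1(p,\tfrac\pi2)+\tfrac12\big[S_1(p,\tfrac\pi2)-S_1(\pi-p,\tfrac\pi2)\big]\Big\}.\tag{5.2}$$

The known asymptotics [19] is $F_1(x,\infty)=a_0x^{-1/2}[(-1)^x-\frac18x^{-2}+O(x^{-4})]$ with $a_0>0$. It gives

$$f_1(x)=\frac{\pi^2a_0}{12}\Big[(-1)^x\big(x^{3/2}+\tfrac12x^{-1/2}\big)-\tfrac58x^{-1/2}+O(x^{-5/2})\Big].$$

So $c_1$ is singular at both ends of the momentum interval:

1. For $p\to\pi$ it diverges like $(1-p/\pi)^{-5/2}$. This is the exponent proposed in Ref. [1].
2. For $p\to0$ it diverges like $p^{-1/2}$. The scaling variable of Ref. [1] does not contain this singularity. It agrees with the large finite size effects reported there for the transverse structure factor at small momenta.

## VI. CONCLUSION

We have derived the finite size behavior of both structure factors of the anisotropic ring at all noncritical momenta. The main results are:

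1. The ansatz (1.3) is the beginning of the complete expansion (1.5). The remainder after the $N^{-2}$ term is $O(N^{-2-\delta})$ up to logarithms.
2. The limit and the coefficient $c_j$ are analytic in $0<p<\pi$. They are determined by short distance correlators through (4.5).

Some questions remain open. The proof excludes the Liouville values that violate (1.4). It also excludes the isotropic point, where $\delta$ vanishes. For $\gamma<\pi/2$ we have not determined the zeros of $c_j$ or its singularities at $p=0$ and $p=\pi$. Finally, the constants in (1.5) are not explicit, so the result justifies the form of the extrapolation in Ref. [1] but not its accuracy at $N\le28$. Caution is needed for small anisotropy: at $\gamma=0.1\pi$ one has only $\delta=4/9$.

## APPENDIX A: THE COUNTING FUNCTION

We use the nonlinear integral equation of Ref. [20] and prove the bounds that we need. Write the rapidities as $\lambda=\gamma\theta/\pi$, put $\xi=\pi/\gamma-1$, and let $\hat f(k)=\int e^{ik\theta}f(\theta)d\theta$. The counting function and the Bethe equations are

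$$Z(\theta)=\gamma\alpha+2\pi\int_{-\infty}^\theta\Big[NK_1(t)-\sum_{k=1}^{N/2}K_2(t-\theta_k)\Big]dt,\qquad Z(\theta_k)=(2k-1)\pi,\tag{A1}$$

where $\hat K_m(k)=\sinh\frac\pi2(\xi+1-m)k\,/\sinh\frac\pi2(\xi+1)k$. The auxiliary function of Ref. [11] is $\mathfrak a=e^{iZ}$.

For real roots set $\psi(\theta)=Z(\theta)-2\pi\,\#\{k:\theta_k<\theta\}$. Inverting the convolution operator $1+K_2$ gives

$$Z=Z_0+h,\qquad Z_0=2N\arctan e^\theta,\qquad h=(1-r)\gamma\alpha+R*\psi,\tag{A2}$$

with

$$\hat R(k)=\frac{\sinh\frac\pi2(\xi-1)k}{2\sinh\frac\pi2\xi k\,\cosh\frac\pi2k},\qquad r=\hat R(0)=\frac{\xi-1}{2\xi}<\frac12.$$

The kernel $R$ is analytic for $|{\rm Im}\,\theta|<\pi$ and decays exponentially.

**A priori bounds.** Let $\alpha=0$, and suppose that (A1) has a real solution with $|\psi|\le\pi$. The function ${\rm Re}\,R(t+i\pi/2)$ has the Fourier transform $\sinh\frac\pi2(\xi-1)k/(2\sinh\frac\pi2\xi k)$. It is therefore nonnegative and has integral $r$. By the maximum principle,

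$$|{\rm Re}\,h|\le\pi r<\pi/2,\qquad|h|\le C_0/2\qquad\text{for }|{\rm Im}\,\theta|\le\pi/2,\tag{A3}$$

with $C_0$ independent of $N$.

Let $\Gamma$ consist of the two lines ${\rm Im}\,\theta=\sigma y$, $\sigma=\pm1$, both oriented to the right. Let $\mathcal D$ be the convex set of functions on $\Gamma$ with $|{\rm Re}\,h|\le\pi/2$ and $|h|\le C_0$.

The function $e^{iZ_0}$ is bounded by 1 for $0\le{\rm Im}\,\theta\le\pi$. On the line $\theta=t+i\pi/2$ it equals $\tanh^N(t/2)\in[0,1]$. We can therefore fix $y<\pi/2$, independent of $N$, such that ${\rm Re}\,e^{i\sigma(Z_0+h)}\ge-1/4$ on $\Gamma$ for all $h\in\mathcal D$. Define

$$U=-i\sigma\ln\big(1+e^{i\sigma Z}\big),\qquad\phi=\frac{\partial U}{\partial h}=\frac{e^{i\sigma Z}}{1+e^{i\sigma Z}}.$$

For $h\in\mathcal D$ these functions satisfy

$$|\phi|\le k_0<1,\qquad|\phi|,\,|U|\le C\exp(-cN/\cosh{\rm Re}\,\theta).\tag{A4}$$

The argument principle now shows that $1+e^{iZ}$ has exactly $N/2$ zeros between the two lines. So the $\theta_k$ are its only zeros there, they are simple, and $Z'(\theta_k)>0$. Since $\hat K_2\ge0$, the Gaudin matrix $Z'(\theta_k)\delta_{kl}+2\pi K_2(\theta_k-\theta_l)$ is positive definite.

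**Identification of the ground state.** We use continuity in $\gamma$, as in Ref. [21]. At $\gamma=\pi/2$ a solution with $|\psi|\le\pi$ exists and describes the ground state.

The property is open in $\gamma$. Indeed, the Gaudin matrix is invertible, and $Z$ crosses each of the levels in (A1) once and transversally. The property is also closed, because (A3) keeps the roots bounded and distinct.

The Bethe vector does not vanish, since its squared norm is a nonzero multiple of the Gaudin determinant [22]. It depends continuously on $\gamma$, and the ground state is nondegenerate. Hence it is the ground state for all $0<\gamma\le\pi/2$.

**Stability.** For sufficiently small $\alpha$ the roots continue analytically. Shifting contours in (A2) gives

$$h(\theta)=(1-r)\gamma\alpha+\int_\Gamma R(\theta-\theta')\,U(\theta')\,d\theta'.\tag{A5}$$

On $L^2(\Gamma)$ the convolution with $R$ has a $2\times2$ symbol of norm $2\hat R(k)\cosh2yk$. This is at most 1, because $\sinh(a-b)\cosh2b\le\sinh a\cosh b$ for $a\ge b\ge0$.

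Introduce the norm $\|h\|_*=\sup_t\|e^{-\epsilon|{\rm Re}\,\theta-t|}h\|_{L^2(\Gamma)}$. By Schur's test, $R$ has operator norm at most $1+C\epsilon$ with respect to it. For small $\epsilon$, (A4) then shows that the right side of (A5) contracts distances between elements of $\mathcal D$. Since also $\|R*f\|_\infty\le C\|f\|_*$, we obtain:

1. An element of $\mathcal D$ that satisfies (A5) with a given error in the supremum norm differs from the solution by at most $C$ times that error.
2. Iteration from the solution at $\alpha=0$ continues $h$ analytically to a disk $|\alpha|\le\alpha_0$ independent of $N$. The function stays at a fixed distance from the boundary of $\mathcal D$.

**Expansion in $N$.** Put $\tau=\ln N$. By (A4) we may remove the part $|{\rm Re}\,\theta|<\tau-\sqrt\tau$ of $\Gamma$, at a cost $O(\exp(-ce^{\sqrt\tau}))$. On the two remaining pieces write $\theta=\pm(\tau+\vartheta)$ with ${\rm Re}\,\vartheta\ge-\sqrt\tau$. Apart from this cutoff, $N$ enters (A5) in two places:

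1. Modulo $2\pi$, $Z_0=\mp2N\arctan(e^{-\vartheta}/N)$. This is a power series in $N^{-2}$ beginning with $\mp2e^{-\vartheta}$.
2. The kernel between different pieces is $R(2\tau+\vartheta+\vartheta')$. Shifting the Fourier contour gives $R(\theta)=\sum_{a<d}p_a(\theta)e^{-a\theta}+O(e^{-d\,{\rm Re}\,\theta})$ with polynomials $p_a$. The exponents $a$ are the positive odd integers and the positive multiples of $2/\xi$. The smallest is $\delta/2$.

Functions that grow exponentially as ${\rm Re}\,\vartheta\to-\infty$ are only $N^{o(1)}$ on the truncated contour. Equation (A5) is therefore a perturbation, of size $N^{-\delta+o(1)}$, of two decoupled equations that do not contain $N$. By Montel's theorem a subsequence of the solutions converges to a solution $h_\infty$ of the decoupled equations. It is analytic in $\alpha$ and obeys the same bounds. Let $\phi_\infty$ be the corresponding $\phi$.

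Insert $h=h_\infty+\sum N^{-a}\ln^bN\,h_{ab}(\vartheta)$ and compare coefficients. At each order we get

$$h_{ab}=f_{ab}+R*(\phi_\infty h_{ab}),$$

where $f_{ab}$ is built from lower orders. By induction $f_{ab}$ is bounded as ${\rm Re}\,\vartheta\to+\infty$ and grows at most exponentially as ${\rm Re}\,\vartheta\to-\infty$. In the latter direction $\phi_\infty$ and its derivatives with respect to $h$ decay doubly exponentially. So $\phi_\infty f_{ab}$ is bounded, and the contraction estimate solves the equation within the same class of functions.

The series truncated at order $d$ lies in $\mathcal D$ and satisfies (A5) with an error $N^{-d+o(1)}$. By stability it approximates $h$ to the same accuracy. Consequently $\phi$ has a complete expansion in monomials $N^{-a}\ln^bN$, in the supremum norm and uniformly in $\alpha$. All corrections to $\phi_\infty$ have $a\ge\delta$.

## APPENDIX B: THE FUNCTION $\omega$

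We prove (3.5) and (W1)–(W3). Put $\zeta_i=e^{\nu_i}$ and $dm(\mu)=d\mu/[2\pi i(1+\mathfrak a(\mu))]$. According to Ref. [11], $\omega_N$ equals $2e^{\alpha(\nu_1-\nu_2)}\Psi$ plus a regular function independent of $N$. For equal eigenvalues,

$$\Psi=\oint dm(\mu)\,G(\mu)\big[q^\alpha\coth(\mu-\nu_1-\tfrac{3i\gamma}2)-\coth(\mu-\nu_1-\tfrac{i\gamma}2)\big],$$

$$G(\lambda)=q^{-\alpha}\coth(\lambda-\nu_2-\tfrac{3i\gamma}2)-\coth(\lambda-\nu_2-\tfrac{i\gamma}2)+\oint dm(\mu)\,K_\alpha(\lambda-\mu)G(\mu),\tag{B1}$$

where $K_\alpha(\lambda)=q^{-\alpha}\coth(\lambda-i\gamma)-q^\alpha\coth(\lambda+i\gamma)$. The contour encloses the Bethe roots $\lambda_k$ and the points $\nu_i+i\gamma/2$. Section 4 of the same paper gives the sum rule $\oint dm\,G=-1/(1+q^\alpha)$.

**Reduction to the Bethe roots.** The function $\mathfrak a$ vanishes to order $N$ at $i\gamma/2$. For Taylor coefficients of total degree below $N-1$, we may therefore put $\mathfrak a=0$ in the residues at $\nu_i+i\gamma/2$. Define

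$$u(\lambda)=q^{-\alpha}\coth(\lambda-\tfrac{i\gamma}2)-\coth(\lambda+\tfrac{i\gamma}2).$$

These residues turn the inhomogeneous term of (B1) into $-q^\alpha u(\lambda-\nu_2)$, and the bracket in $\Psi$ into $-u(\nu_1-\mu)$. The remaining explicit terms cancel. With $G=-q^\alpha\tilde G$ at the roots we find

$$\Psi=q^\alpha\sum_k\frac{u(\nu_1-\lambda_k)\tilde G(\lambda_k)}{\mathfrak a'(\lambda_k)},\qquad\tilde G(\lambda)=u(\lambda-\nu_2)+\sum_k\frac{K_\alpha(\lambda-\lambda_k)\tilde G(\lambda_k)}{\mathfrak a'(\lambda_k)}.\tag{B2}$$

The sum rule becomes $\sum_k\tilde G(\lambda_k)/\mathfrak a'(\lambda_k)=-1/(1+q^\alpha)$. Near $\alpha=0$ the linear system has a unique solution, since at $\alpha=0$ its matrix is the Gaudin matrix.

Choose $s=\pm1$ and replace $\coth$ by $\coth-s$ in $u$ and $K_\alpha$. By the sum rule this leaves $\tilde G$ unchanged, and it shifts $\Psi$ by a constant independent of $N$. The summands in (B2) now decay in both directions, so we can use

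$$\sum_k\frac{f(\lambda_k)}{\mathfrak a'(\lambda_k)}=\frac1{2\pi i}\Big[\int_\Gamma f\phi\,d\lambda-\int_{\mathbb R}f\,d\lambda\Big].$$

**Fourier transformation.** For $-2<s\,{\rm Im}\,k<0$, the transforms with respect to $\lambda$ are

$$\frac{\hat u}{2\pi i}=q^{-\alpha/2}\frac{\sinh\frac12[(\pi-\gamma)k-i\gamma\alpha]}{\sinh\frac\pi2k},\qquad1+\frac{\hat K_\alpha}{2\pi i}=\frac{2\sinh\frac12[(\pi-\gamma)k-i\gamma\alpha]\,\cosh\frac\gamma2(k+i\alpha)}{\sinh\frac\pi2k}.$$

Hence $(1+K_\alpha/2\pi i)^{-1}u=(i\pi/\gamma)\,q^{-\alpha/2}e^{-\alpha\lambda}/\cosh(\pi\lambda/\gamma)$. We eliminate the integrals over $\mathbb R$, absorb the factors $e^{-\alpha\lambda}$, and collect the terms independent of $N$ in $\omega_\infty$. The result, in the form familiar from Ref. [18], is

$$\omega_N-\omega_\infty=\frac i\gamma\int_\Gamma\frac{\phi(\theta)\,g(\theta)\,d\theta}{\cosh(\theta-\pi\nu_1/\gamma)},\qquad g=\frac1{\cosh(\theta-\pi\nu_2/\gamma)}+R_\alpha*(\phi g).\tag{B3}$$

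The convolution is over $\Gamma$. The kernel $R_\alpha(\theta)$ is the inverse transform, along ${\rm Im}\,k=-s\epsilon$, of

$$\hat R_\alpha(k)=\frac{\sinh\frac\pi2[(\xi-1)k-i\alpha]}{2\sinh\frac\pi2(\xi k-i\alpha)\,\cosh\frac\pi2k}.\tag{B4}$$

Give $L^2(\Gamma)$ the weight $e^{s\epsilon\theta}$. The norm of $R_\alpha$ is then $\sup_k2|\hat R_\alpha(k-is\epsilon)|\cosh2yk$. If $\epsilon$ and $\alpha_0/\epsilon$ are small, this is less than $1/k_0$. The Neumann series for (B3) therefore converges uniformly in $N$ and $|\alpha|\le\alpha_0$. This provides the analytic continuation used in Sec. III.

**The modes.** Truncating $\Gamma$ as in Appendix A produces the error $E$ in (3.5). For odd $l$, let $e_l(\theta)=e^{-l\theta}$ on the piece with $l\,{\rm Re}\,\theta>0$, and $e_l=0$ on the other piece. Expanding both hyperbolic cosines in geometric series gives (3.5) with

$$w_{lm}=\pm\frac{4i}\gamma\int_\Gamma e_l\,\phi\,(1-R_\alpha\phi)^{-1}e_m\,d\theta.\tag{B5}$$

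The weighted norms of $e_l$ and $e_m$ yield

$$|w_{lm}|\le C\,e^{-(|l|+|m|-2\epsilon)(\tau-\sqrt\tau)}.\tag{B6}$$

This proves (W1).

Next we expand (B5) in powers of $\alpha$, and pass to the variables $\vartheta$. Each Taylor coefficient of $R_\alpha$ has an expansion in polynomials times exponentials, obtained from the poles of (B4). In the direction $s\theta\to+\infty$ the leading exponent is $\delta/2$. In the opposite direction the pole near $k=0$ adds the exponent 0, which the weight turns into $\epsilon$.

So the kernel within one piece is independent of $N$, and the weighted kernel between the pieces has a complete expansion in operator norm that tends to zero. The function $\phi$ has a complete expansion by Appendix A. Expanding the resolvent about the decoupled one, we obtain a complete expansion of each Taylor coefficient of $w_{lm}$. These coefficients do not depend on $\epsilon$, which can be taken arbitrarily small in (B6). This proves (W2).

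For $l=m=\pm1$ the decoupled problem contributes a multiple of $N^{-2}$. A correction either involves $\phi-\phi_\infty$, or passes to the other piece and back. Such a round trip uses the fast tail of $R_\alpha$ once. In both cases the extra factor is $N^{-\delta+o(1)}$.

For $w_{1,-1}$ we choose $s=1$, and for $w_{-1,1}$ we choose $s=-1$. The necessary passage between the pieces then uses the fast tail, so the coefficient is $O(N^{-2-\delta+o(1)})$.

It remains to compare the two choices of $s$. The Taylor coefficients of $\omega_N$ in $\nu_1,\nu_2$, and their limits, do not depend on $s$. By (B6), the four coefficients of degree at most one in each variable determine the four numbers $w_{\pm1,\pm1}$ up to $O(N^{-4+2\epsilon+o(1)})$. Since $\delta\le2$ and $\epsilon$ is arbitrarily small, both estimates hold for either choice. This proves (W3).
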